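\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Set-up}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}

\title{Number of points of a nonsingular hypersurface in a projective space of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Homma--Kim bound for the number of $\F_q$-points of a nonsingular
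hypersurface of degree $d$ is about $d-1$ times the number of points of a
hyperplane. For every $q$ and every $d$ with $2\le d\le q$, we show that in
large dimension $d-1$ can be replaced by an integer $\ell_q(d)$, the largest
number of roots of certain lacunary polynomials in one variable. It is less
than $d-1$ unless $d=2$ or $d=\sqrt q+1$. Our bound also holds for
hypersurfaces with one singular point, and for these no smaller integer will
do. We also give an explicit bound in each dimension.
\end{abstract}

\section{Introduction}
Homma and Kim \cite{HK} proved that, for odd $n\ge3$, a nonsingular
hypersurface of degree $d\ge2$ in $\PP^n$ over $\F_q$ has at most
\begin{equation}\label{HKbound}
\theta_q\!\left(\frac{n-1}{2}\right)\left((d-1)q^{\frac{n-1}{2}}+1\right)
\end{equation}
rational points, where $\theta_q(s)=1+q+\dots+q^s$. They also showed that
equality occurs only for hyperbolic quadrics, Hermitian hypersurfaces and
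space-filling hypersurfaces of degree $q+1$. For even $n\ge4$ they conjectured
the bound $\theta_q(\frac n2-1)((d-1)q^{n/2}+1)$. After Datta's work on $n=4$
\cite{Da}, Tironi \cite{Ti} proved this for $d\le q$.

As $n\to\infty$, both bounds have the form $(d-1+o(1))\,\theta_q(n-1)$, and one
may ask what the coefficient $d-1$ should really be. The answer is $1$ when
$d\le\sqrt q$, by Deligne's theorem \cite{De}, and when $d$ is less than the
characteristic, by Weyl differencing (see \cite{Bi,GT}). Hermitian hypersurfaces
show that it is not always $1$. We treat all degrees for which (\ref{HKbound})
is nontrivial.

\medskip

Throughout, $q=p^m$ with $p$ prime, and $2\le d\le q$. The number of
$\F_q$-points of $X$ is written $N_q(X)$. Singular loci, dimensions and
multiplicities are taken over $\overline{\F}_q$, and $\dim\emptyset=-1$.
For a positive integer $e$, let $\langle e\rangle$ be the element of
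$\{1,\dots,q-1\}$ congruent to $e$ modulo $q-1$.

\begin{definition}\label{defell}
Put
\[
d_j=p^j+\langle p^j(d-1)\rangle\qquad(0\le j<m),
\]
so that $d_0=d$. The weight of an integer $e=\sum_{j<m}e_jp^j$, where
$0\le e_j<p$, is $\wt(e)=\sum_j e_jd_j$. A polynomial
$\Gamma(t)=\sum_{e=0}^{q-1}c_et^e\in\F_q[t]$ is called \emph{admissible} if
$c_1=1$ and $c_e=0$ whenever $\wt(e)>d$. We denote by $\ell_q(d)$ the largest
number of distinct roots in $\F_q$ of an admissible polynomial.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $2\le d\le q$ and $\ell=\ell_q(d)$.
\begin{enumerate}[{\rm (i)}]
\item For each $\varepsilon>0$ there is a constant $c_0=c_0(q,\varepsilon)$
such that
\[
N_q(X)\le(\ell+\varepsilon)\,\theta_q(n-1)
\]
for every hypersurface $X\subset\PP^n$ of degree $d$ over $\F_q$ with
$n-\dim\Sing X\ge c_0$. In particular, this holds for every nonsingular $X$
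once $n\ge c_0$.
\item For each odd $n\ge3$ there is a hypersurface $X\subset\PP^n$ of degree
$d$ over $\F_q$, with at most one singular point, such that
$N_q(X)\ge\ell q^{n-1}$. Hence $\ell$ cannot be replaced by a smaller integer
in {\rm (i)}.
\item Suppose that $\ell=1$, or that $p\nmid d$ and $d_j\ge d$ for all $j$.
Then the maximum of $N_q(X)/\theta_q(n-1)$ over nonsingular $X\subset\PP^n$
of degree $d$ tends to $\ell$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The next proposition compares this with (\ref{HKbound}).

\begin{proposition}\label{values}
\begin{enumerate}[{\rm (i)}]
\item $\ell_q(d)$ is at most the largest power of $p$ not exceeding $d-1$.
\item $\ell_q(d)=d-1$ if and only if $d=2$ or $d=\sqrt q+1$.
\item $\ell_q(d)=1$ if and only if $d_j>d$ for all $j\ge1$. This is the case
if $q$ is prime, if $d\le\sqrt q$, or if $d=q$.
\item If $p\nmid d$ and $d_j\ge d$ for all $j$, then $\ell_q(d)=q/r$, where
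$\F_r$ is the subfield generated by the $d$th powers in $\F_q$.
For example, $\ell_q(q-1)=q/p$.
\end{enumerate}
\end{proposition}

So in large dimension the bounds of Homma--Kim and Tironi can be lowered by a
constant factor for every $d\le q$ other than $2$ and $\sqrt q+1$. For $d=q$
the factor is $q-1$.

The constant $c_0$ comes from Ramsey's theorem and is very large. Our second
result is explicit, and applies in small dimension too.

\begin{theorem}\label{explicit}
Let $X\subset\PP^n$ be a nonsingular hypersurface of degree $d<q$ over $\F_q$,
and let $a\in\{1,\dots,p\}$ be congruent to $d$ modulo $p$. For every integer
$k$ with $2\le k\le\min\{a,\frac{n+1}{2}\}$,
\[
N_q(X)\le\frac{\theta_q(n-k)}{k!}\prod_{j=0}^{k-1}\bigl(d+j(q-1)\bigr)
+(2n)^{2k-2}d^{\,n-2k+3}\,\theta_q(2k-3).
\]
\end{theorem}

When $d/q$ is small, this replaces the coefficient $d-1$ by about $d/k$; see
Section~\ref{supp}.

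\begin{remark}
\begin{enumerate}[(i)]
\item Theorem~\ref{main} does not settle sharpness for \emph{nonsingular}
hypersurfaces in every degree. It does so in the cases of part (iii), which
include all degrees over prime fields, and a further family is given in
Section~\ref{supp}. In the other cases our extremal examples have one singular
point.
\item The proof of Theorem~\ref{main} uses a diagonalization in the manner of
Brauer \cite{Br}, and a noncommutative version of the Ramsey argument of Alon
and Beigel \cite{AB}.
\item Theorem~\ref{explicit} extends the method of St\"ohr and Voloch \cite{SV}
for plane curves. For surfaces over prime fields, the product with three factors
occurs in Voloch's bound \cite{Vo}, which Aubry and Voloch \cite{AV} have
refined. The first auxiliary form is studied in all dimensions in \cite{ADL}.
\end{enumerate}
\end{remark}

\section{Preliminary}
We collect here the tools used later, and then prove Proposition~\ref{values}.

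\subsection{Rational points of a cycle}
The two lemmas below are standard.

\begin{lemma}\label{cycle}
Let $\mathcal Y$ be an effective cycle of pure dimension $s$ over
$\overline{\F}_q$. The sum of the multiplicities of $\mathcal Y$ at the
$\F_q$-points is at most $q^s\deg\mathcal Y$ if $\mathcal Y\subset\A^N$, and at
most $\theta_q(s)\deg\mathcal Y$ if $\mathcal Y\subset\PP^n$.
\end{lemma}
\begin{proof}
In the affine case we may assume that $\mathcal Y$ is a variety and $s\ge1$.
Choose a coordinate $x_i$ which is not constant on $\mathcal Y$. Each of the $q$
hyperplanes $x_i=c$, $c\in\F_q$, cuts out a cycle of dimension $s-1$ and degree
at most $\deg\mathcal Y$. At each point of the hyperplane its multiplicity is at
least that of $\mathcal Y$ \cite[\S12.4]{Fu}. Now use induction on $s$.
The projective case follows by passing to the affine cone, whose multiplicity
at the origin is $\deg\mathcal Y$.
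\end{proof}

\begin{lemma}\label{leading}
Let $g_1,g_2,\dots$ be polynomials of degree at most $D$ on $\A^N$, where
$D\ge1$. Suppose that the common zero set of their homogeneous parts of degree
$D$ has codimension at least $c$. Then so has the common zero set of the $g_i$,
and it contains at most $D^cq^{N-c}$ rational points.
\end{lemma}
\begin{proof}
For the first assertion, intersect the projective closure of the zero set with
the hyperplane at infinity. It follows that $c$ general linear combinations of
the $g_i$ over $\overline{\F}_q$ define a set which is empty, or of pure
codimension $c$ and degree at most $D^c$. Apply Lemma~\ref{cycle}.
\end{proof}

\subsection{Three quoted facts}
\begin{enumerate}[(F1)]
\item (Warning; see \cite[Theorem~6.11]{LN}.) If polynomials in $N$ variables
over $\F_q$ have a common zero in $\F_q^N$, and their degrees add up to at most
$D$, then they have at least $q^{N-D}$ common zeros in $\F_q^N$.
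\item (Coprime action; see \cite[Theorem~3.27]{Is}.) Let a finite group $K$ of
order prime to $p$ act by automorphisms on a finite $p$-group. Then every
$K$-stable coset of a $K$-stable subgroup contains an element fixed by $K$.
\item Take a probability distribution on a finite group whose support contains
the identity and generates the group. The distribution of the product of $M$
independent samples tends to the uniform one as $M\to\infty$.
\end{enumerate}

\subsection{The invariant $\ell_q(d)$}
\begin{notation}
Using the expansion in base $p$, write $d-1=\alpha_1+\dots+\alpha_w$, where the
$\alpha_\nu$ are powers of $p$ and no power occurs more than $p-1$ times. Put
$\alpha_0=1$ and $\alpha=(\alpha_0,\dots,\alpha_w)$.
\end{notation}

Multiplication by $p$ modulo $q-1$ rotates the $m$ digits of an integer. Hence
\begin{equation}\label{weight}
\wt(e)=e+\sum_{\nu=1}^w\langle\alpha_\nu e\rangle\qquad(1\le e\le q-1),
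\end{equation}
since both sides equal $\sum_j\sum_{\nu=0}^we_j\langle p^j\alpha_\nu\rangle$.
Note also that $e=1$ is the only exponent with $e_0\ne0$ and $\wt(e)\le d$.

\begin{proof}[Proof of Proposition~\ref{values}]
(i) Let $s=p^h\le d-1<p^{h+1}$ and $s'=q/s$. If $1\le j<m-h$, then
$p^j(d-1)<q$, so $d_j=p^jd>d$. Thus an admissible polynomial has the form
\[
\Gamma(t)=t+\sum_{0\le f<s}c_{s'f}\,t^{s'f}.
\]
On $\F_q$, its $s$th power agrees with a monic polynomial of degree $s$.
So it has at most $s$ roots there.

(ii) Suppose that $\Gamma$ has $d-1\ge2$ roots. Then $d-1=s$ by (i), and
$\wt(s'f)=(s'+1)f$ by (\ref{weight}). Write $\deg\Gamma=s'f$ with $f\ge1$. Then
$s\le s'f\le s+1-f$, whence $f=1$ and $s'=s$. Conversely, $t$ is admissible for
$d=2$, and $t-t^{\sqrt q}$ is admissible for $d=\sqrt q+1$.

(iii) If $d_j>d$ for all $j\ge1$, admissible polynomials are linear. If
$d_j\le d$ for some $j\ge1$, then $t-t^{p^j}$ is admissible and vanishes on
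$\F_p$. For prime $q$ the condition is empty. For $d\le\sqrt q$ and $j\ge1$,
either $p^j(d-1)<q$ and $d_j=p^jd$, or else $p^j>d$. For $d=q$ we have
$d_j=p^j+q-1$.

(iv) As $p\nmid d$, adding $1$ to $d-1$ causes no carry, so
$d_j=\langle p^jd\rangle$. Hence $d_j=d$ exactly when $x\mapsto x^{p^j}$ fixes
all $d$th powers, that is, when $p^j$ is a power of $r$. The positive exponents
of weight at most $d$ are therefore $1,r,\dots,q/r$. So $\ell_q(d)\le q/r$, and
the trace from $\F_q$ to $\F_r$ gives equality.
\end{proof}

\section{The upper bound (the first step)}\label{first}
We shall deduce Theorem~\ref{main}~(i) from the following affine statement.
From now on $\ell=\ell_q(d)$, and all probabilities refer to uniformly chosen
$\F_q$-points.

\begin{theorem}\label{affine}
For each $\varepsilon>0$ there is a constant $c=c(q,\varepsilon)$ with the
following property. Let $f\in\F_q[x_1,\dots,x_N]$ have degree $d$ and leading
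form $F$. If the common zero set of the partial derivatives of $F$ has
codimension at least $c$ in $\A^N$, then $\Pr[f=0]\le\ell/q+\varepsilon$.
\end{theorem}

In this section we reduce it to polynomials of a special shape.

\begin{setup}\label{setup1}
We use $M$ \emph{blocks} of variables $z_i=(z_{i,0},\dots,z_{i,w})$,
$1\le i\le M$. For $\beta\in\mathbb Z_{\ge0}^{w+1}$ put
$z_i^\beta=\prod_\nu z_{i,\nu}^{\beta_\nu}$ and $|\beta|=\sum_\nu\beta_\nu$.
The \emph{multidegree} of a monomial is the sum of its exponent vectors in the
$M$ blocks. A polynomial $g\in\F_q[z_1,\dots,z_M]$ is \emph{normalized} if
$\deg g\le d$ and its part of multidegree $\alpha$ is
$z_1^\alpha+\dots+z_M^\alpha$.
\end{setup}

Since $|\alpha|=d$, a normalized polynomial remains normalized, in the
remaining blocks, when constants are substituted for some of the blocks.

\begin{proposition}\label{diagonal}
For each $M$ there is a constant $c$, depending only on $q$ and $M$, with the
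following property. If $f$ satisfies the hypothesis of Theorem~\ref{affine}
with this $c$, then there are vectors $u^{(i)}_\nu\in\F_q^N$ such that
\begin{equation}\label{restriction}
f\Bigl(x+\sum_{i=1}^M\sum_{\nu=0}^wz_{i,\nu}u^{(i)}_\nu\Bigr)
\end{equation}
is a normalized polynomial in $z_1,\dots,z_M$ for every $x\in\F_q^N$.
\end{proposition}
\begin{proof}
Let $\Phi(u_0,\dots,u_w)$ be the coefficient of $t^\alpha$ in
$F(t_0u_0+\dots+t_wu_w)$. The part of multidegree $\alpha$ of
(\ref{restriction}) is
\begin{equation}\label{alphapart}
\Phi\Bigl(\sum_iz_{i,0}u_0^{(i)},\ \dots,\ \sum_iz_{i,w}u_w^{(i)}\Bigr),
\end{equation}
whatever $x$ is. We have to make it equal to $\sum_iz_i^\alpha$.

{\em Step 1.} Put $u'=(u_1,\dots,u_w)$. As $\alpha_0=1$, we can write
$\Phi=\phi(u')\cdot u_0$, where $\phi(u')$ is the coefficient of
$t_1^{\alpha_1}\cdots t_w^{\alpha_w}$ in $(\nabla F)(t_1u_1+\dots+t_wu_w)$.
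It is a vector of forms of degree $d-1$, and
\[
\phi(v,\dots,v)=\frac{(d-1)!}{\alpha_1!\cdots\alpha_w!}\,\nabla F(v).
\]
The multinomial coefficient is prime to $p$, because the addition
$\alpha_1+\dots+\alpha_w$ has no carry. So the cone $\{\phi=0\}\subset\A^{wN}$
meets the diagonal, a linear space of dimension $N$, in dimension at most
$N-c$. Therefore this cone has codimension at least $c$.

{\em Step 2.} We choose the tuples $u^{(i)}$ one after another. Suppose that
those with $i<i_0$ have been found, and let $u=(u_0,u')$ be the next one.
Consider (\ref{alphapart}) with the sums taken over $i\le i_0$. We need
$\Phi(u)=1$, and we need the coefficients of all monomials involving both
$z_{i_0}$ and an earlier block to vanish. The number of these coefficients is
at most some $T=T(q,M)$. Each is a multihomogeneous form in $u$, of a
multidegree $\beta$ with $0\ne\beta\ne\alpha$ and $\beta_\nu\le\alpha_\nu$ for
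all $\nu$.

Those with $\beta_0=0$ are forms in $u'$ of positive degree at most $d-1$.
By (F1), they have at least $q^{wN-T(d-1)}$ common zeros in $\F_q^{wN}$.

Those with $\beta_0=1$ can be written $\psi_s(u')\cdot u_0$, where $\psi_s$ is a
vector of forms of degree less than $d-1$. For fixed $\lambda_s\in\F_q$, the
system $\phi-\sum_s\lambda_s\psi_s=0$ has at most $(d-1)^cq^{wN-c}$ rational
solutions, by Step~1 and Lemma~\ref{leading}. So $\phi(u')$ lies in the span of
the $\psi_s(u')$ for at most $q^T(d-1)^cq^{wN-c}$ rational values of $u'$.

Since $d-1<q$, we may take $c$ so large that $(q/(d-1))^c>q^{Td}$. Then some
rational $u'$ annihilates all forms of the first kind and has $\phi(u')$ outside
that span. For this $u'$ there is $u_0\in\F_q^N$ with $\psi_s(u')\cdot u_0=0$
for all $s$ and $\phi(u')\cdot u_0=1$.
\end{proof}

\section{The upper bound (continuation)}
We now count the zeros of a normalized polynomial. The idea is to pass to a
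function on a finite $p$-group, and to cover that group by copies of $\F_q$ on
each of which the function is an admissible polynomial.

\begin{setup}\label{setup2}
Take noncommuting letters $Y_\beta$, one for each nonzero
$\beta\in\mathbb Z_{\ge0}^{w+1}$ with $|\beta|\le d$. The word
$Y_{\beta^{(1)}}\cdots Y_{\beta^{(r)}}$ has multidegree $\sum_i\beta^{(i)}$ and
degree $\sum_i|\beta^{(i)}|$. Let $\mathcal A$ be the free associative
$\F_q$-algebra on these letters, modulo the words of degree greater than $d$.
Put
\[
\gamma(z)=1+\sum_\beta z^\beta Y_\beta ,
\]
and let $\mathcal G\subset\mathcal A^\times$ be the group generated by the
$\gamma(z)$ with $z\in\F_q^{w+1}$. Its elements have constant term $1$, so it is
a finite $p$-group. Note that $\gamma(0)=1$.
\end{setup}

\begin{lemma}\label{group}
Let $\Lambda:\mathcal A\to\F_q$ be a linear map which takes the value $1$ on
$Y_\alpha$ and vanishes on all other words of multidegree $\alpha$. Then
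$\Lambda$ has at most $(\ell/q)\,|\mathcal G|$ zeros on $\mathcal G$.
\end{lemma}
\begin{proof}
{\em Step 1.} For $\xi\in\mathcal G$, let $\chi(\xi)$ be the coefficient of the
word $Y_\alpha$ in $\xi$. This is a homomorphism from $\mathcal G$ to the
additive group of $\F_q$. For $\tau\in\F_q^{w+1}$, let $\sigma_\tau$ be the
algebra endomorphism of $\mathcal A$ given by $Y_\beta\mapsto\tau^\beta Y_\beta$.
It sends $\gamma(z)$ to $\gamma(\tau_0z_0,\dots,\tau_wz_w)$, so it maps
$\mathcal G$ into itself. The $\sigma_\tau$ commute, and
$\chi\circ\sigma_\tau=\tau^\alpha\chi$.

Let $\pi_\nu$ be the map $\sigma_\tau$ for which $\tau_\nu=0$ and the other
coordinates are $1$. Then $\pi_\nu^2=\pi_\nu$ and $\chi\circ\pi_\nu=0$. Put
\[
\mathcal G_0=\{\xi\in\mathcal G\mid\pi_\nu(\xi)=1\text{ for all }\nu\}.
\]
Start from $\xi=\gamma(1,\dots,1)$, and replace $\xi$ by
$\xi\,\pi_\nu(\xi)^{-1}$ for $\nu=0,\dots,w$ in turn. The result lies in
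$\mathcal G_0$ and has $\chi=1$.

The group $K=\{\tau\in(\F_q^\times)^{w+1}\mid\tau^\alpha=1\}$ has order prime to
$p$. It acts on $\mathcal G_0$ and preserves $\chi$. By (F2), there is
$\xi\in\mathcal G_0$ which is fixed by $K$ and satisfies $\chi(\xi)=1$.

{\em Step 2.} Write this element as $\xi=\sum_\beta\xi_\beta$, with $\xi_\beta$
of multidegree $\beta$. Suppose that $\beta\ne0$ and $\xi_\beta\ne0$. Since
$\xi\in\mathcal G_0$, every $\beta_\nu$ is positive. In particular
$1\le\beta_0\le d-1\le q-1$. Since $\xi$ is fixed by $K$, we have
$\tau^\beta=1$ on $K$. For $\nu\ge1$ and $s\in\F_q^\times$, the group $K$
contains the element with $\tau_0=s^{-\alpha_\nu}$, $\tau_\nu=s$ and all other
coordinates $1$. Hence $\beta_\nu\equiv\alpha_\nu\beta_0\pmod{q-1}$, and so
$\beta_\nu\ge\langle\alpha_\nu\beta_0\rangle$. By (\ref{weight}),
\[
\wt(\beta_0)\le|\beta|\le d .
\]
Moreover, if $\beta_0=1$, these inequalities force $\beta=\alpha$.

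{\em Step 3.} For $t\in\F_q$ put $\xi(t)=\sigma_{(t,1,\dots,1)}(\xi)\in\mathcal G$.
For any $\eta\in\mathcal G$,
\[
\Lambda(\eta\,\xi(t))=\sum_\beta\Lambda(\eta\,\xi_\beta)\,t^{\beta_0}.
\]
By Step~2, only exponents of weight at most $d$ occur on the right, and the
coefficient of $t$ is $\Lambda(\eta\,\xi_\alpha)$. As $\xi_\alpha$ has degree
$d$, we have $\eta\,\xi_\alpha=\xi_\alpha$. So this coefficient is
$\Lambda(\xi_\alpha)=\chi(\xi)=1$. The polynomial is therefore admissible, and
has at most $\ell$ roots.

Thus $\Lambda(\eta\,\xi(t))=0$ for at most $\ell\,|\mathcal G|$ pairs
$(\eta,t)$. For each $t$, the map $\eta\mapsto\eta\,\xi(t)$ permutes
$\mathcal G$, so the number of these pairs is $q$ times the number of zeros of
$\Lambda$ on $\mathcal G$.
\end{proof}

For a linear map $\Lambda:\mathcal A\to\F_q$, we regard
$\Lambda(\gamma(z_1)\cdots\gamma(z_M))$ as a polynomial in the blocks. For
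$i_1<\dots<i_r$ and nonzero $\beta^{(1)},\dots,\beta^{(r)}$, its coefficient at
\begin{equation}\label{monomial}
z_{i_1}^{\beta^{(1)}}\cdots z_{i_r}^{\beta^{(r)}}
\end{equation}
is $\Lambda(Y_{\beta^{(1)}}\cdots Y_{\beta^{(r)}})$. So the polynomials of this
form are exactly those of degree at most $d$ in which the coefficient of
(\ref{monomial}) does not depend on $i_1<\dots<i_r$. They are called
\emph{quasisymmetric}.

\begin{proposition}\label{normalized}
For each $\varepsilon>0$ there is $M_0=M_0(q,\varepsilon)$ such that every
normalized polynomial $g$ in at least $M_0$ blocks satisfies
$\Pr[g=0]\le\ell/q+\varepsilon$.
\end{proposition}
\begin{proof}
Say that $g$ has level at most $s$ if
\[
g=\Lambda(\gamma(z_1)\cdots\gamma(z_M))+R,\qquad\deg R\le s,
\]
for some linear map $\Lambda$. Every $g$ has level at most $d$. We prove the
statement for normalized polynomials of level at most $s$, by induction on $s$.

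Let $s=0$. The constant $R$ can be absorbed in $\Lambda(1)$. If $M\ge d$, the
normalization of $g$ says that $\Lambda$ satisfies the hypothesis of
Lemma~\ref{group}. By (F3), the product $\gamma(z_1)\cdots\gamma(z_M)$ is as
close to uniform on $\mathcal G$ as we wish when $M$ is large. This settles the
case $s=0$.

Let $s\ge1$, and let $M'$ blocks suffice for level $s-1$ and $\varepsilon/2$.
The probability that $\gamma(z_1)\cdots\gamma(z_r)=1$ is positive for every
$r\ge0$, and tends to $1/|\mathcal G|$. So it is at least some $\kappa>0$
independent of $r$. Choose $L$ with $(1-\kappa^{M'})^L\le\varepsilon/2$.

For each $r\le s$, colour the set $\{i_1<\dots<i_r\}$ by the list of
coefficients in $R$ of the monomials (\ref{monomial}) of degree $s$. The number
of colours is bounded in terms of $q$. By Ramsey's theorem, if $M$ is large
enough, there is a set $I$ of $LM'$ indices on which each of these $s$
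colourings is constant. Divide $I$ into $L$ runs, each consisting of $M'$
successive elements of $I$.

Choose the blocks outside $I$ at random. Call a run \emph{clean} if
\[
\gamma(z_{i+1})\gamma(z_{i+2})\cdots\gamma(z_{i'-1})=1
\]
for any two successive elements $i<i'$ of the run. These products involve
disjoint sets of blocks, all outside $I$. So the runs are clean independently,
each with probability at least $\kappa^{M'}$. The probability that no run is
clean is at most $\varepsilon/2$.

Fix values of the blocks outside $I$ for which there is a clean run, and let $J$
be the first such run. Fix arbitrary values of the blocks in $I\setminus J$ as
well. Then $g$ becomes a normalized polynomial in the $M'$ blocks of $J$, namely
\[
\Lambda\Bigl(\eta\prod_{i\in J}\gamma(z_i)\,\eta'\Bigr)+R',
\]
where $\eta,\eta'\in\mathcal G$ are constants and $R'$ is the restriction of
$R$. The first term is quasisymmetric, since
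$\zeta\mapsto\Lambda(\eta\zeta\eta')$ is linear. Because $\deg R\le s$, the part
of degree $s$ of $R'$ consists of those terms of degree $s$ of $R$ which involve
only blocks in $J$. It is quasisymmetric by the choice of $I$. Hence the
restricted polynomial has level at most $s-1$, and it vanishes with probability
at most $\ell/q+\varepsilon/2$. Averaging over the fixed values completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
Take $M=M_0$ from Proposition~\ref{normalized}, and then $c$ and the vectors
$u_\nu^{(i)}$ from Proposition~\ref{diagonal}. For each $x$, the polynomial
(\ref{restriction}) vanishes with probability at most $\ell/q+\varepsilon$.
If $x$ too is chosen at random, the argument of $f$ in (\ref{restriction}) is
uniformly distributed on $\F_q^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Let $F=0$ be an equation of $X$. The cone $\{F=\nabla F=0\}\subset\A^{n+1}$ has
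dimension $\dim\Sing X+1$. So $\{\nabla F=0\}$ has codimension at least
$n-\dim\Sing X-1$. If $c_0$ is large, Theorem~\ref{affine} gives
\[
(q-1)N_q(X)+1\le(\ell+\varepsilon/2)\,q^n .
\]
Since $(q-1)\theta_q(n-1)=q^n-1$ and $n\ge c_0-1$, the assertion follows after
enlarging $c_0$ if necessary.
\end{proof}

\section{Hypersurfaces with many points}
\begin{proof}[Proof of Theorem~\ref{main}~(ii)]
For $d=2$ and $d=\sqrt q+1$, the nonsingular hypersurfaces attaining
(\ref{HKbound}) have the required property. So we exclude these two degrees.
Let $\Gamma=\sum c_et^e$ be an admissible polynomial with $\ell$ roots, and put
\[
b_j=\langle p^j(d-1)\rangle,\qquad
E_j=\sum_{i=1}^nX_i^{p^j}X_{i-1}^{b_j}\qquad(0\le j<m).
\]
The form $E_j$ has degree $d_j$, and agrees with $E_0^{p^j}$ on $\F_q^{n+1}$.
Let $X$ be defined by the form
\[
F=\sum_{\wt(e)\le d}c_e\,X_0^{d-\wt(e)}\prod_jE_j^{e_j}
=E_0+\Theta(X_0,E_1,\dots,E_{m-1})
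\]
of degree $d$.

At the rational points with $X_0=1$ we have $F=\Gamma(E_0)$. There $E_0$ takes
every value of $\F_q$ equally often, by induction on odd $n$. Indeed, for $n=1$
we have $E_0=X_1$. For $n\ge3$, it is a nonconstant linear function of $X_n$
where $X_{n-1}\ne0$, and it reduces to the case $n-2$ where $X_{n-1}=0$. Hence
$X$ has exactly $\ell q^{n-1}$ rational points with $X_0\ne0$.

Put $X_{n+1}=0$, $\lambda_0=1$, and $\lambda_j=\partial\Theta/\partial E_j$ for
$j\ge1$. Then
\begin{equation}\label{partials}
\frac{\partial F}{\partial X_i}
=X_{i-1}^{d-1}+\sum_{j=0}^{m-1}\lambda_jb_jX_{i+1}^{p^j}X_i^{b_j-1}
\qquad(1\le i\le n).
\end{equation}
Consider a singular point of $X$. Taking $i=n,n-2,\dots,1$ in (\ref{partials}),
we find successively that $X_{n-1}=X_{n-3}=\dots=X_0=0$. So all $E_j$ vanish at
the point. Each $\lambda_j$ is a polynomial in $X_0,E_1,\dots,E_{m-1}$ which is
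weighted homogeneous of degree $d-d_j$, so it vanishes there unless $d_j=d$.

If $d_j=d$, then $b_j\ge2$. Otherwise $d-1=p^j$ and $\langle p^{2j}\rangle=1$,
which gives one of the excluded degrees. So for $i=2,4,\dots,n-1$ the sum in
(\ref{partials}) vanishes, and $X_{i-1}=0$. The only possible singular point is
thus $(0:\dots:0:1)$.

Finally, $\ell q^{n-1}/\theta_q(n-1)>\ell-\ell/q$ for all $n$, and
$\ell-\ell/q>\ell-1$ because $\ell<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(iii)]
By (i), only the lower bound is needed. Suppose first that $\ell=1$, and let
$F=0$ define any nonsingular hypersurface of degree $d$. Applying
Theorem~\ref{affine} to $F-b$ for each $b\in\F_q^\times$, we get
$\Pr[F=0]\ge1/q-o(1)$ as $n\to\infty$, as required.

In the second case, take the nonsingular hypersurface $X_0^d+\dots+X_n^d=0$.
The $d$th powers include $0$, and they generate additively the field $\F_r$ of
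Proposition~\ref{values}~(iv). By (F3), the probability that the sum vanishes
tends to $1/r$. Hence $N_q(X)/\theta_q(n-1)$ tends to $q/r=\ell$.
\end{proof}

\section{A bound in each dimension}
This section is devoted to Theorem~\ref{explicit}.

\begin{setup}\label{setup3}
Let $X=\{F=0\}$ and $k$ be as in that theorem, and put $\rho=2k-2$. Note that
$k\le d<q$ and $\rho<n$. Write $F(x+u)=\sum_jf_j(x;u)$, where $f_j$ has degree
$d-j$ in $x$ and degree $j$ in $u$. A point of $X(\F_q)$, with representative
$v\in\F_q^{n+1}$, is \emph{good} if $f_1(v;u),\dots,f_k(v;u)$ is a regular
sequence of forms in $u$, and \emph{bad} otherwise.
\end{setup}

\begin{lemma}\label{good}
The number of good points is at most
\[
\frac{\theta_q(n-k)}{k!}\prod_{j=0}^{k-1}\bigl(d+j(q-1)\bigr).
\]
\end{lemma}
\begin{proof}
Let $x^q=(x_0^q,\dots,x_n^q)$. The form $G_j(x)=f_j(x;x^q)$ has degree
$d+j(q-1)$. Let $v$ represent a good point, and put $x=v+u$. Modulo terms of
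degree at least $q$ in $u$, we have $x^q\equiv v$, and so
\[
\sum_jG_jt^j\equiv F((1+t)v+u)=\sum_{i\ge1}(1+t)^{d-i}f_i(v;u).
\]
For $0\le j<k$, let $Q_j$ be the coefficient of $t^j$ in the power series
$(1+t)^{j-d}\sum_lG_lt^l$. It is the sum of $G_j$ and a linear combination of
$G_0,\dots,G_{j-1}$, and
\[
Q_j\equiv\sum_{i\ge1}\binom{j-i}{j}f_i(v;u).
\]
The binomial coefficient is $0$ for $1\le i\le j$, and $(-1)^j$ for $i=j+1$.
As $j+1<q$, the initial form of $Q_j$ at $v$ is $\pm f_{j+1}(v;u)$.

These initial forms make a regular sequence. So at each good point the scheme
$\{G_0=\dots=G_{k-1}=0\}$ is a complete intersection of codimension $k$ and
multiplicity $k!$. Let $\mathcal Y$ be the cycle formed by its components of
codimension $k$, counted with their lengths. By B\'ezout's theorem
\cite[\S12.3]{Fu}, $\deg\mathcal Y\le\prod_{j<k}\deg G_j$. Now apply
Lemma~\ref{cycle}.
\end{proof}

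The next argument is of a type that goes back to Birch \cite{Bi}.

\begin{lemma}\label{birch}
If $v$ represents a bad point, then for some $j$ with $2\le j\le k$ the cone
$\{u\mid\nabla_uf_j(v;u)=0\}$ has codimension at most $\rho$ in $\A^{n+1}$.
\end{lemma}
\begin{proof}
We write $f_j$ for $f_j(v;u)$. As $X$ is nonsingular, $\nabla_uf_1$ is a nonzero
constant vector. Let $c$ be the least integer such that $f_1,\dots,f_{c+1}$ is
not a regular sequence; then $1\le c<k$. These $c+1$ forms vanish on a variety
$Z$ of codimension $c$. Their gradients are linearly dependent at each smooth
point of $Z$. So the set
\[
\Bigl\{(u,\lambda)\in Z\times\PP^c\Bigm|
\sum_{j=1}^{c+1}\lambda_j\nabla_uf_j=0\Bigr\}
\]
has dimension at least $n+1-c$, and one of its fibres over $\PP^c$ has dimension
at least $n+1-2c$. For this $\lambda$, let $j$ be the largest index with
$\lambda_j\ne0$. Then $j\ge2$. By Lemma~\ref{leading}, the cone
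$\{\nabla_uf_j=0\}$ has codimension at most $2c\le\rho$.
\end{proof}

\begin{lemma}\label{bad}
The number of bad points is at most $(2n)^\rho d^{\,n+1-\rho}\theta_q(\rho-1)$.
\end{lemma}
\begin{proof}
Fix $j$ with $2\le j\le k$. We count the bad points for which this $j$ occurs in
Lemma~\ref{birch}. Put
\[
W=\{(x,u)\in X\times\PP^n\mid\nabla_uf_j(x;u)=0\}.
\]
The vector $\nabla_uf_j$ is the coefficient of $t^{j-1}$ in $(\nabla F)(x+tu)$.
For $u=x$ it equals $\binom{d-1}{j-1}\nabla F(x)$. The last digit of $d-1$ in
base $p$ is $a-1\ge j-1$, so the binomial coefficient is prime to $p$. Hence $W$
does not meet the diagonal of $\PP^n\times\PP^n$, and therefore
$\dim W\le n-1$.

For a general linear subspace $L\cong\PP^\rho$ over $\overline{\F}_q$, the set
$W_L=W\cap(X\times L)$ has dimension at most $\rho-1$. The fibre of $W$ over a
point being counted has dimension at least $n-\rho$, so it meets $L$. Thus the
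point lies in the image of $W_L$ in $X$.

Since $W_L$ has codimension at least $n$ in $X\times L$, we may cut $X\times L$
by $n$ general linear combinations of the entries of $\nabla_uf_j$. This gives
an effective cycle $C$ of dimension $\rho-1$ whose support contains $W_L$. Its
class in $\PP^n\times L$ is
\[
d\,H_1\bigl((d-j)H_1+(j-1)H_2\bigr)^n,
\]
where $H_1$ and $H_2$ are the hyperplane classes of the factors.

Suppose that a component $C'$ of $C$ has an image of dimension $i-1$ in $\PP^n$.
The section of $C'$ by $\rho-i$ general hyperplanes of $L$ still maps onto this
image, so the image has degree at most $C'\cdot H_1^{i-1}H_2^{\rho-i}$. All such
intersection numbers are nonnegative. By Lemma~\ref{cycle}, the number of points
being counted is at most
\[
\sum_{i=1}^{\rho}\bigl(C\cdot H_1^{i-1}H_2^{\rho-i}\bigr)\theta_q(i-1)
=\sum_{i=1}^{\rho}\binom ni(j-1)^i\,d\,(d-j)^{n-i}\,\theta_q(i-1).
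\]
Here $(j-1)^i\le(\rho/2)^\rho$ and $\sum_{i\le\rho}\binom ni\le(3n/\rho)^\rho$.
Also $d^{\,n+1-i}\theta_q(i-1)$ increases with $i$, because $d<q$. So the sum is
at most $(3n/2)^\rho d^{\,n+1-\rho}\theta_q(\rho-1)$. Finally, the number of
values of $j$ is $\rho/2\le(4/3)^\rho$.
\end{proof}

Theorem~\ref{explicit} follows by adding the bounds of Lemmas~\ref{good} and
\ref{bad}.

\section{Supplementary}\label{supp}
\subsection{Comparison with the Homma--Kim bound}
\begin{corollary}\label{coefficient}
In the situation of Theorem~\ref{explicit}, put $\delta=d/q$. Then
\[
\frac{N_q(X)}{\theta_q(n-1)}\le
d\left(\frac{(3k)^\delta}{k}+(2n)^{2k-2}\delta^{\,n-2k+2}\right).
\]
\end{corollary}
\begin{proof}
The first term in Theorem~\ref{explicit} is at most
$\frac dk\,q^{k-1}\theta_q(n-k)\prod_{j=1}^{k-1}(1+\delta/j)$, and the last
product is at most $(3k)^\delta$. In both terms, use
$q^i\theta_q(n-1-i)\le\theta_q(n-1)$.
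\end{proof}

For this quotient, (\ref{HKbound}) gives about $d-1$. Here are two ranges in
which the corollary is asymptotically sharp.

\begin{enumerate}[(i)]
\item Fix $n$ and $k$, and let $d/q\to0$. The corollary gives $(1+o(1))\,d/k$.
This is attained by the Fermat hypersurface of degree $d=k(r+1)$, where $q=r^2$,
$p>k$ and $r\to\infty$. Indeed, by the Lang--Weil estimate the Fermat
hypersurface of degree $k$ has $(1+o(1))r^{n-1}$ points over $\F_r$ with nonzero
coordinates. Each has $(r+1)^n$ rational preimages under
$(x_i)\mapsto(x_i^{r+1})$.

\item Fix $0<\mu<1$, and suppose that $d\le\min\{p,q^{1-\mu}\}$ and
$n\ge5d/\mu$. Take $k=d$, and write $n=5dy/\mu$ with $y\ge1$. The second term,
including the factor $d$, has logarithm at most
$d\,(1+2\log(10y/\mu)-y\log q)$. Hence
\[
N_q(X)\le(1+o(1))\,\theta_q(n-1)\qquad(q\to\infty),
\]
uniformly in $d$, $n$ and $X$. So here the optimal coefficient $1$ is reached in
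dimension linear in $d$. For $d>\sqrt q+1$ this does not follow from Deligne's
bound, and Weyl differencing needs $n$ exponential in $d$.
\end{enumerate}

\subsection{Nonsingular examples in the remaining degrees}
Let $q=p^2$, and write $d=a+bp$ with $1\le a\le p$. Then $d_1=b+ap$. By
Proposition~\ref{values}, $\ell_q(d)=p$ if $a\le b$, and $\ell_q(d)=1$ otherwise.
The degrees with $a<b$ are not covered by Theorem~\ref{main}~(iii). For the
least of them we can still reach $\ell q^{n-1}$ without a singular point,
although the $d$th powers generate all of $\F_q$.

\begin{proposition}
Let $q=p^2$ with $p\ge5$, and let $d=2p+1$. The hypersurface
\[
X:\quad\sum_{i=1}^n\bigl(X_i^{2p+1}+X_i^{p+2}X_0^{p-1}\bigr)=X_0^{2p+1}
\]
is nonsingular, and $N_q(X)\ge(p-o(1))\,q^{n-1}$ as $n\to\infty$.
\end{proposition}
\begin{proof}
The section by $X_0=0$ is a nonsingular Fermat hypersurface, so $X$ has no
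singular point on it. On $X_0=1$ the equation is $\sum_ih(x_i)=1$, where
$h(x)=x^{2p+1}+x^{p+2}$. If $h'(x)=0$, then $x=0$ or $x^{p-1}=-2$. In both cases
$y=h(x)=2x^3$ satisfies $y^p=-8y$. A sum of such values satisfies the same
equation, so it is not $1$. Hence $X$ is nonsingular.

On $\F_q$, the function $h$ is the trace of $x^{p+2}$ to $\F_p$, with $h(0)=0$
and $h(1)\ne0$. By (F3), the proportion of solutions in $\F_q^n$ tends to $1/p$.
\end{proof}

We have not been able to remove the singular point in general, and we leave this
as a conjecture.

\begin{conjecture}
For all $q$ and $2\le d\le q$, there are nonsingular hypersurfaces
$X\subset\PP^n$ of degree $d$ over $\F_q$ with
$N_q(X)\ge(\ell_q(d)-o(1))\,q^{n-1}$ as $n\to\infty$.
\end{conjecture}

\end{document}
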